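\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Lip}{\mathbb{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\UU}{\widetilde{\mathcal{U}}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\Poly}{\mathsf{Poly}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Natural models without dependent products}
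\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Awodey showed that a category with a closed, stable, factorizing class of maps supports a \emph{natural model} of type theory with $\Sigma$, $\Pi$ and $\Id$. We determine what happens when dependent products are not assumed, that is, for \emph{tribes} in the sense of Joyal. A tribe supports a natural model with $\Sigma$ and $\Id$ if and only if its maps act on paths naturally in their parameters, and if and only if it embeds fully in a category satisfying Awodey's hypotheses. This condition can fail: there is a tribe of metric spaces in which every interpretation of the type theory identifies all closed terms of the same type. Nevertheless, every small tribe has a weak equivalence \emph{to} one that supports a natural model. The example shows that this direction cannot be reversed.
\end{abstract}

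\noindent The homotopical interpretation of type theory reads identity types as path objects and their eliminator as a diagonal filler \cite{AW}. Since neither is unique, they must be chosen so as to commute with substitution. The main theorem of Awodey \cite{A} provides such choices, in the form of a natural model, for any closed, stable, factorizing class of maps. There ``closed'' includes the existence of dependent products, and this assumption serves two purposes. It interprets $\Pi$, and it supplies the generic cases in which the choices for $\Sigma$ and $\Id$ are made. If only $\Sigma$ and $\Id$ are wanted, the expected hypothesis is just that the category is a tribe \cite{J}.

The known coherence theorems stop short of this. Lumsdaine and Warren \cite{LW} still require certain exponentials. Bocquet \cite{B} weakens that requirement to the existence of generic contexts. When the computation rule is only propositional, he removes it altogether, by covering the given model with a strict one. And by \cite{KS,NU}, tribes and strict models both present the finitely complete $\infty$-categories, but this does not by itself interpret the syntax in a given tribe. So one would like to know whether every tribe supports a natural model, or is at least the image of one, and if not, which tribes do.

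We answer these questions here. The first section isolates a necessary condition, called \emph{uniformity}, which concerns a single instance of the eliminator. The second shows that it is sufficient, by a construction that uses no generic contexts, and that it characterizes the tribes which embed fully in the categories of \cite{A}. The third gives a tribe that is not uniform and receives no weak equivalence from a uniform one. It then shows that there is always a weak equivalence in the other direction, and closes with the main results, Theorems \ref{thm:main} and \ref{thm:general}.

\section{Uniform tribes}

We use the axiom of choice, and we identify the objects of a small category $\C$ with the representable presheaves in $\Chat$. Numbered references to \cite{A} and \cite{KS} are to the arXiv versions.

\begin{definition}[\cite{J}]
A \emph{tribe} is a category $\C$ with a terminal object and a class $\D$ of maps, called \emph{fibrations}, subject to the conditions below. A map is \emph{anodyne} if it has the left lifting property against all fibrations.
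\begin{enumerate}
\item $\D$ contains the isomorphisms and the maps $X\to 1$, and is closed under composition.
\item Fibrations have pullbacks along all maps, and these are fibrations.
\item Every map is an anodyne map followed by a fibration.
\item The pullback of an anodyne map along a fibration is anodyne.
\end{enumerate}
A \emph{homomorphism} of tribes is a functor preserving the terminal object, fibrations, their pullbacks, and anodyne maps.
\end{definition}

A category with a closed, stable, factorizing class of maps is called \emph{typical} in \cite{A}. Explicitly, it satisfies 1--3, pullback of fibrations along a fibration has a right adjoint, and exponentials of fibrations over $X$ are also exponentials in $\C/X$. It is then a tribe \cite[Lemma 29]{A}.

A \emph{path object} for a fibration $A\to V$ is a factorization of its diagonal,
\[
\xymatrix{A \ar[r]^-{r} & P_VA \ar[rr]^-{(\partial_0,\partial_1)} && A\times_V A,}
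\]
into an anodyne map and a fibration. We write $PA$ when $V=1$. Between any two path objects for $A\to V$, lifting gives \emph{comparison maps} commuting with $r,\partial_0,\partial_1$. Path objects define homotopy, and a homomorphism is a \emph{weak equivalence} if it induces an equivalence of homotopy categories. A fibration is \emph{trivial} if it is a homotopy equivalence.

We need the following facts from \cite[2.12--2.18]{KS}. An anodyne map between fibrations over $V$ remains anodyne after pullback along any map $\Gamma\to V$. Homotopy equivalences include the anodyne maps and satisfy two-out-of-three. Trivial fibrations have sections and are stable under pullback.

A \emph{natural model} is a map $p:\UU\to\U$ in $\Chat$ whose pullback along any $A:\Gamma\to\U$ has a representable domain $\Gamma.A$. We say that the tribe \emph{supports} $p$ if the maps of $\C$ that are pullbacks of $p$ are exactly the fibrations. The polynomial functor $\Poly_p$ has the following property \cite[Lemma 5]{A}:
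\begin{equation}\label{eq:poly}
\text{a map } Z\to\Poly_p(X) \text{ is a pair } (Z\to\U,\ \ Z\times_\U\UU\to X).
\end{equation}
Thus $\Poly_p(\U)$ carries the generic composable pair of pullbacks of $p$. By \cite[Propositions 8, 12, 20]{A}, the type constructors are modelled as follows.
\begin{description}
\item[sums and products:] the composite, respectively the pushforward, of the generic pair is a pullback of $p$. Equivalently, the class of pullbacks of $p$ is closed under composition, respectively under pushforward along its members. These are the extensional rules. For a unit type, $1\to 1$ is a pullback of $p$.
\item[identity types:] the diagonal of $p$ factors as a map $\rho:\UU\to I$ followed by a pullback of $p$, and the squares from $\Gamma\times_\U\rho$ to $p$ have diagonal fillers that are natural in $\Gamma\to\U$. The lower triangle is the elimination rule and the upper one is the computation rule.
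\end{description}
Identity types are \emph{based} if there are such fillers for $\Gamma\times_{\UU}\rho$, natural in $\Gamma\to\UU$, where $I$ lies over $\UU$ by the first projection. This is the rule of Paulin-Mohring, which is the appropriate one in the absence of $\Pi$ (cf.~\cite{OS}). It implies the previous rule, on replacing $\Gamma$ by $\Gamma.A$.

\subsection{The action on paths}

\begin{definition}\label{def:uniform}
A tribe is \emph{uniform} if, for each fibration $A\to V$ and each object $X$, there is an operation taking maps $\Gamma\to V$ and $f:\Gamma\times_VA\to X$ to a map
\[
\ap(f):\Gamma\times_VP_VA\to PX,
\]
such that, for $k=0,1$ and all $\sigma:\Delta\to\Gamma$,
\begin{align}
\partial_k\circ\ap(f)&=f\circ(\Gamma\times_V\partial_k), \tag{U1}\\
\ap(f)\circ(\Gamma\times_Vr)&=r\circ f, \tag{U2}\\
\ap(f)\circ(\sigma\times_VP_VA)&=\ap(f\circ(\sigma\times_VA)). \tag{U3}
\end{align}
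\end{definition}

For each $f$ separately, (U1) and (U2) can be solved in any tribe, so the content of the definition is (U3). We do not ask for $\ap$ to respect composition, or for any compatibility between different $A$ or $X$. Composing with comparison maps shows that the choice of path objects is immaterial. Consequently, \emph{a tribe with a fully faithful homomorphism into a uniform tribe is uniform}.

\begin{proposition}\label{prop:necessary}
A tribe that supports a natural model with identity types is uniform. If the computation rule is omitted, there is still an operation satisfying \textup{(U1)} and \textup{(U3)}.
\end{proposition}

\begin{proof}
Exhibit $A\to V$ and $PX\to X\times X$ as pullbacks of $p$, once and for all. Pulling back $\rho$ along $V\to\U$ gives $\rho_A:A\to I_A$, with $I_A\to A\times_VA$ a fibration. Since $r$ is anodyne, there is a map $k:P_VA\to I_A$ over $A\times_VA$ with $kr=\rho_A$. Given $f$, the eliminator provides a map $j(f)$, natural in $\Gamma$, in the square
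\[
\xymatrix{
\Gamma\times_VA \ar[d]_{\Gamma\times_V\rho_A} \ar[rr]^-{rf} && PX \ar[d]\\
\Gamma\times_VI_A \ar[rr] \ar@{.>}[urr]|-{\,j(f)\,} && X\times X,}
\]
whose bottom map applies $f$ to both endpoints. Put $\ap(f)=j(f)\circ(\Gamma\times_Vk)$. The upper triangle is needed only for (U2).
\end{proof}

\subsection{Uniform lifting}

A \emph{pointed family} is a map $w:W\to V$ in $\Chat$ with a section $s$. It \emph{lifts uniformly} against a map $q$ if, for every presheaf $Z$ over $V$, the induced section $Z\to Z\times_VW$ has the left lifting property against $q$. This is a form of the left-lifting structures of \cite[Lemma 19]{A}.

\begin{lemma}\label{lem:lifting}
\begin{enumerate}
\item $(w,s)$ lifts uniformly against $q$ if and only if fillers can be chosen for all representable $Z$ over $V$, naturally in $Z$.
\item The maps against which $(w,s)$ lifts uniformly are closed under pullback and composition. If $w$ is representable, they are closed under coproducts.
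\item The pointed families that lift uniformly against $q$ are closed under pullback, coproducts and composition.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, every $Z$ is the colimit of the representables over it, and $-\times_VW$ preserves this colimit, so natural fillers glue. Conversely, let $Z(\Gamma)$ be the set of pairs of a map $\Gamma\to V$ and a square from $\Gamma\to\Gamma\times_VW$ to $q$. These squares glue to a single square for $Z$, and any filler of it restricts to a natural choice.

In 2, only coproducts need comment. If $\Gamma$ and $\Gamma\times_VW$ are representable, a square into a coproduct of maps lands in one summand, and all its restrictions land in the same one. So 1 applies.

In 3, pullbacks are immediate, and for a coproduct we decompose $Z$ accordingly. Given a second family $W'\to W$, the section for the composite is
\[
Z\to Z\times_VW\to(Z\times_VW)\times_WW',
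\]
and both of these maps lift against $q$.
\end{proof}

A \emph{cell} in a tribe is a fibration with an anodyne section. For example, $(\partial_0:P_VA\to A,\ r)$ is a cell. Cells are stable under pullback, by the first of the facts recalled above.

\begin{proposition}\label{prop:cells}
In a small uniform tribe, every cell lifts uniformly against every fibration.
\end{proposition}

\begin{proof}
Let $(w:W\to V,s)$ be a cell and $q:E\to X$ a fibration. Lifting $s$ against $(\partial_0,\partial_1)$ gives $h:W\to P_VW$ with
\[
\partial_0h=sw,\qquad \partial_1h=1,\qquad hs=rs.
\]
Form $E\times_XPX$ using $\partial_0$. The map $(1,rq):E\to E\times_XPX$ is a pullback of $r$ along a fibration, so it is anodyne. Hence there is a map
\begin{equation}\label{eq:transport}
\tau:E\times_XPX\to E,\qquad q\tau=\partial_1\pr_2,\qquad \tau\circ(1,rq)=1.
\end{equation}
Now take $\Gamma\to V$ and a square with top $e:\Gamma\to E$ and bottom $f:\Gamma\times_VW\to X$. Set
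\[
j=\tau\circ\big(e\circ\pr_1,\ \ap(f)\circ(\Gamma\times_Vh)\big).
\]
By (U1) this is well defined and $qj=f$. By (U2) its restriction to $\Gamma$ is $\tau(e,rqe)=e$. Since $h$ and $\tau$ were chosen independently of $\Gamma$, it is natural by (U3).
\end{proof}

\section{Constructing the model}

Throughout this section $\C$ is a small uniform tribe. We start from the natural model used in \cite{A}, namely the coproduct in $\Chat$ of all the fibrations,
\[
\pi=\coprod_{d\in\D}d\ :\ \D_1\to\D_0 .
\]
Without exponentials, there is no evident way to compose two pullbacks of $\pi$ into a third. We therefore adjoin composites freely.

\subsection{Sums and products}

A \emph{tower of height $n$} is a composite of $n$ pullbacks of $\pi$ in $\Chat$; for $n=0$ it is an isomorphism. Towers are stable under pullback. They are representable, and a tower over an object of $\C$ is a fibration.

\begin{lemma}\label{lem:towers}
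For each $n$ there is a tower $p_n:\UU_n\to\U_n$ of height $n$ of which every tower of height $n$ is a pullback.
\end{lemma}

\begin{proof}
Let $p_0$ be $1\to1$, and put $\U_{n+1}=\Poly_\pi(\U_n)$. By \eqref{eq:poly}, a map $Z\to\U_{n+1}$ is a pair $(A,B)$, which determines the tower
\[
B^*\UU_n\to A^*\D_1\to Z,
\]
compatibly with pullback in $Z$. By induction, every tower of height $n+1$ has this form. Let $p_{n+1}$ be the tower determined by the identity of $\U_{n+1}$.
\end{proof}

Our model is the coproduct
\begin{equation}\label{eq:model}
p=\coprod_np_n\ :\ \UU\to\U .
\end{equation}
Its types are finite telescopes of types of $\pi$. A map from a representable to $\U$ lands in one summand, and every fibration is a tower of height one. So $p$ is a natural model supported by $\C$.

\begin{proposition}\label{prop:sums}
The model $p$ has a unit type and sums. If $\C$ is typical, it also has products.
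\end{proposition}

\begin{proof}
The unit type is $p_0$. An element of $\Poly_p(\U)$ at $\Gamma$ is a pair $A\in\U(\Gamma)$, $B\in\U(\Gamma.A)$, and the heights $m,n$ of $A,B$ are invariant under substitution. So $\Poly_p(\U)$ is a coproduct of pieces indexed by $(m,n)$. Over such a piece the generic composite is a tower of height $m+n$, hence a pullback of $p$. These pullback squares assemble into the required one.

If $\C$ is typical, then $\pi$ has sums and products \cite[Proposition 28]{A}. Every tower is then a pullback of $\pi$, and therefore so is $p$. Thus $p$ and $\pi$ have the same class of pullbacks, and this class is closed under pushforward.
\end{proof}

\subsection{Identity types}

A \emph{path structure} on a tower $Y\to X$ of height $n$ is a factorization of its diagonal,
\[
\xymatrix{Y \ar[r]^-{r} & I \ar[rr]^-{(\partial_0,\partial_1)} && Y\times_XY,}
\]
in which $(\partial_0,\partial_1)$ is a tower of height $n$ and the pointed family $(\partial_0,r)$ lifts uniformly against $\pi$. By Lemma \ref{lem:lifting}, this family then lifts uniformly against all towers and against $p$.

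\begin{lemma}\label{lem:paths}
Every tower has a path structure.
\end{lemma}

\begin{proof}
For height zero, take $I=Y\times_XY$. For $\pi$ itself, take the coproduct of path objects $P_VA$, one for each fibration $A\to V$. Its endpoint map is a coproduct of fibrations, hence a pullback of $\pi$. Its pointed family is a coproduct of cells, so it lifts uniformly against $\pi$ by Proposition \ref{prop:cells} and Lemma \ref{lem:lifting}. Path structures pull back along any $X'\to X$, which settles height one.

It remains to compose towers $q':Y'\to Y$ and $q:Y\to X$ having path structures $(I',r',\partial')$ and $(I,r,\partial)$. Let $T=Y'\times_YI$, formed with $\partial_0$. As a pointed family over $Y'$ it is a pullback of $(\partial_0,r)$. Lifting against $q'$ therefore gives $\tau:T\to Y'$ with
\[
q'\tau(y,\omega)=\partial_1\omega,\qquad \tau(y,rq'y)=y.
\]
Now set
\[
J=\{(y,\omega,\omega')\in T\times I' \mid \partial'_0\omega'=\tau(y,\omega)\},
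\]
with endpoints $y$ and $\partial'_1\omega'$, and with reflexivity map $y\mapsto(y,rq'y,r'y)$.

The pointed family $J\to Y'$ is the composite of $T\to Y'$ with the pullback of $(\partial'_0,r')$ along $\tau$. So it lifts uniformly against $\pi$. The endpoint map factors as
\[
J\ \to\ \{(y,y',\omega)\mid \partial_0\omega=q'y,\ \partial_1\omega=q'y'\}\ \to\ Y'\times_XY'.
\]
The second map is a pullback of $I\to Y\times_XY$. The first is the pullback of $I'\to Y'\times_YY'$ along $(y,y',\omega)\mapsto(\tau(y,\omega),y')$. So the composite is a tower of the required height.
\end{proof}

\begin{proposition}\label{prop:id}
The model $p$ has based identity types.
\end{proposition}

\begin{proof}
Choose a path structure $I_n$ on each $p_n$, and let $I=\coprod_nI_n$. By Lemma \ref{lem:towers}, the map $I\to\UU\times_\U\UU$ is a pullback of $p$. The pointed family $I\to\UU$ is a coproduct of families that lift uniformly against $p$. So Lemma \ref{lem:lifting} gives the natural fillers.
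\end{proof}

\begin{remark}
The inductive step of Lemma \ref{lem:paths} is the construction of identity contexts from \cite{GG,G1}, carried out in presheaves. The derivation of the eliminator from transport and contraction, as in Proposition \ref{prop:cells}, is familiar from settings with functorial path objects \cite{BG,GL,AH}. The point here is that (U3) is the only naturality these arguments need.
\end{remark}

\subsection{Adjoining products}

Let $\R$ be the class of maps in $\Chat$ against which all cells of $\C$ lift uniformly. It contains the fibrations, and it is closed under pullback and composition.

\begin{lemma}\label{lem:push}
The pushforward of a map in $\R$ along a map in $\R$ is in $\R$.
\end{lemma}

\begin{proof}
By adjointness and stability under pullback, it suffices to prove the following. Let $(w:W\to V,s)$ be a cell, let $Z\to V$ be any map, and let
\[
F\to E\to Z\times_VW
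\]
be two maps in $\R$. Let $E_s\subseteq E$ be the part over the section $Z$. Then every section $g$ of $F$ over $E_s$ extends to $E$.

We first make some choices in $\C$. Regard $Q=P_VW$ as a cell over $W$ by $(\partial_0,r)$. Lifting $s$ against $(\partial_0,\partial_1)$ gives a section $b:W\to Q$ with $\partial_1b=sw$ and $bs=rs$. Let $(Q'\to W,r')$ be the pullback along $b$ of the cell $P_WQ\to Q$. The other endpoint is a map $\epsilon:Q'\to Q$ over $W$, with $\epsilon r'=b$. It is a pullback of $P_WQ\to Q\times_WQ$, hence a fibration. Lifting $s$ against $\epsilon$ gives a section $c:W\to Q'$ with $\epsilon c=r$ and $cs=r's$.

Write $(z_x,a_x)\in Z\times_VW$ for the image of $x\in E$. Uniform lifting of the cell $Q$, pulled back along $x\mapsto a_x$, gives a map $\lambda:E\times_WQ\to E$ such that
\[
\lambda(x,k)\text{ lies over }(z_x,\partial_1k),\qquad \lambda(x,ra_x)=x.
\]
In particular $\lambda(x,ba_x)\in E_s$. Uniform lifting of the cell $Q'$ then gives $\mu:E\times_WQ'\to F$ such that
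\[
\mu(x,k')\text{ lies over }\lambda(x,\epsilon k'),\qquad \mu(x,r'a_x)=g(\lambda(x,ba_x)).
\]
Put $\bar g(x)=\mu(x,ca_x)$. This lies over $\lambda(x,ra_x)=x$. If $x\in E_s$, then $ca_x=r'a_x$ and $ba_x=ra_x$, so $\bar g(x)=g(x)$.
\end{proof}

\begin{proposition}\label{prop:embed}
There is a fully faithful homomorphism from $\C$ to a small typical category.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:lifting}, $\R$ consists of the maps admitting natural fillers against a small category of arrows. Its objects are the arrows $\Gamma\to\Gamma\times_VW$, indexed by a cell and a map $\Gamma\to V$, and its morphisms are the substitutions in $\Gamma$. For any small category of arrows in a presheaf category, Garner's small object argument \cite{G2} factors every map as $q\circ i$, where $q$ admits natural fillers and $i$ lifts against all maps that do.

Start from the representables, and close under chosen such factorizations, pullbacks of $\R$-maps, and pushforwards of $\R$-maps along $\R$-maps. This gives a small full subcategory of $\Chat$. By Lemma \ref{lem:push}, each of its objects $X$ has $X\to1$ in $\R$, and the $\R$-maps make it a typical category.

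The Yoneda embedding preserves fibrations and limits. An anodyne map $i:A\to B$ of $\C$ factors as the section of the cell $A\times_BPB\to A$ followed by a fibration. So $i$ is a retract of that section, and it lifts against $\R$.
\end{proof}

\section{Arbitrary tribes}

Is every tribe uniform? A map with Lipschitz constant $L$ takes a path of length $t$ to one of length $Lt$, but this involves a choice of $L$. We shall build a tribe in which that choice cannot vary with the parameters. We also arrange that composing paths necessarily pulls some of them apart, however the path object is chosen.

\subsection{A tribe of metric spaces}

Let $\Omega=\{(t,u)\in\N^2\mid u\le t\}$, with distance $|t-t'|+|u-u'|$. We call $t$ the \emph{length} and $u$ the \emph{mark}, and write $0$ for $(0,0)$. Products of metric spaces carry the sum metric.

\begin{definition}\label{def:L}
An object of $\Lip$ is a countable set $X$ with an $\N$-valued metric $d$ and a finite list of Lipschitz functions $(t_i,u_i):X\to\Omega$, called its \emph{coordinates}. We write $t(x)$ and $u(x)$ for the resulting column vectors. A map $X\to Y$ is a Lipschitz function $f$ \emph{together with} a matrix $M=M_f$ over $\N$, such that for all $x\in X$:
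\begin{enumerate}
\item[(a)] $t(fx)=M\,t(x)$;
\item[(b)] if $M_{ji}>0$ and $u_i(x)>0$, then $u_j(fx)\ge u_i(x)$, and the inequality is strict if $t_j(fx)>t_i(x)$;
\item[(c)] if $u(x)=0$, then $u(fx)=0$.
\end{enumerate}
Maps are composed by composing functions and multiplying matrices.
\end{definition}

To check (b) for a composite $gf$, suppose $(M_gM_f)_{ki}>0$ and $u_i(x)>0$. Choose $j$ with $(M_g)_{kj}>0$ and $(M_f)_{ji}>0$. Then
\[
t_k(gfx)\ge t_j(fx)\ge t_i(x),\qquad u_k(gfx)\ge u_j(fx)\ge u_i(x),
\]
and a strict step in the first chain gives one in the second. The category $\Lip$ is essentially small, and we treat it as small.

The point with no coordinates is terminal. A \emph{global point} $1\to X$ is therefore a point of $X$ at which all coordinates vanish. The product $X\times Y$ has the coordinates of both factors.

Call $q:E\to X$ a \emph{projection} if the coordinates of $E$ are those of $X$ composed with $q$, together with some further \emph{fibre coordinates}, and $M_q$ is the corresponding projection matrix. Its pullback along $Y\to X$ is the subspace $Y\times_XE$ of $Y\times E$, with the coordinates of $Y$ and the fibre coordinates of $E$. The universal property holds because (a)--(c) are conditions on one row at a time. Projections are closed under pullback and composition.

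Define
\[
PX=\{(x,y,w)\in X\times X\times\Omega\mid d(x,y)\le t(w)\}.
\]
This has a projection $(\partial_0,\partial_1)$ to $X\times X$, with $w$ as its only fibre coordinate. Let $r(x)=(x,x,0)$, with zero row for $w$. For any map into $PX$, we call the row for $w$ its \emph{last row}. Since $u\le t$,
\begin{equation}\label{eq:zero}
\text{a map into $PX$ with both endpoints $f$ and last row zero is $rf$.}
\end{equation}

\begin{lemma}\label{lem:homotopy}
Let $f,g:Y\to X$ be maps, and let $c$ be a row over $\N$ with $d(fy,gy)\le c\,t(y)$ for all $y$. Then there is a map $Y\to PX$ with endpoints $f,g$ and last row $c$.
\end{lemma}

\begin{proof}
Send $y$ to $(fy,gy,(c\,t(y),u_c(y)))$, where
\[
u_c(y)=\max\big\{\,u_i(y)+[\,c\,t(y)>t_i(y)\,]\ :\ c_i>0,\ u_i(y)>0\,\big\}.
\]
The bracket is $1$ if the inequality holds and $0$ otherwise, and $\max\emptyset=0$. For $c_i>0$ we have $u_i\le t_i\le c\,t$, so $u_c\le c\,t$. Conditions (a)--(c) hold by construction. Finally, $u_c$ differs by at most $1$ from the Lipschitz function $\max_{c_i>0}u_i$. Since distinct points are at distance at least $1$, it is Lipschitz.
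\end{proof}

A \emph{transport} for a projection $q:E\to X$ is a map $\tau$ as in \eqref{eq:transport}. We write its values as $\tau(e,y,w)$, where $d(qe,y)\le t(w)$. The paths $(qe,qe,0)$ and $(qe,y,w)$ are at distance at most $3t(w)$, so there is a constant $K\in\N$ with
\begin{equation}\label{eq:move}
d(e,\tau(e,y,w))\le K\,t(w).
\end{equation}
A \emph{fibration} of $\Lip$ is a map that is isomorphic, over its codomain, to a projection admitting a transport.

\begin{proposition}\label{prop:tribe}
$\Lip$ is a tribe, and $PX$ is a path object for $X$.
\end{proposition}

\begin{proof}
\emph{Fibrations.} Identities have the transport $(x,y,w)\mapsto y$, and $X\to1$ has the transport $(x,*,w)\mapsto x$.

Let $q:E\to X$ have transport $\tau$, and let $f:Y\to X$ have Lipschitz constant $L\in\N$. Lemma \ref{lem:homotopy} gives a map $Pf:PY\to PX$ over $f\times f$ of length $L\,t(w)$, and $Pf\circ r=rf$ by \eqref{eq:zero}. Then
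\[
((y,e),\omega)\mapsto(\partial_1\omega,\ \tau(e,Pf(\omega)))
\]
is a transport for the pullback of $q$ along $f$.

By \eqref{eq:move} and the lemma, there is also a map $\ell:E\times_XPX\to PE$ with endpoints $\pr_1,\tau$ and with $\ell\circ(1,rq)=r$. If $q':E'\to E$ has transport $\tau'$, then $(e',\omega)\mapsto\tau'(e',\ell(q'e',\omega))$ is a transport for $qq'$. This proves the first two axioms.

The projection $PX\to X\times X$ has the transport
\[
\big((x,y,w),(x',y'),w'\big)\mapsto(x',y',w''),
\]
given by the lemma with $t(w'')=t(w)+t(w')$. The triangle inequality supplies the hypothesis, and the formula for $u_c$ gives $w''=w$ when $w'=0$.

\emph{Anodyne maps.} We claim that $i:A\to B$ is anodyne if and only if there are a map $\rho:B\to A$ and a row $c$ such that
\begin{equation}\label{eq:retract}
\rho i=1,\qquad cM_i=0,\qquad d(i\rho b,b)\le c\,t(b)\ \text{ for all } b.
\end{equation}
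If $i$ is anodyne, we obtain $\rho$ by lifting against $A\to1$. Lifting against $PB\to B\times B$ then gives a map with endpoints $i\rho,1$ that extends $ri$, and we let $c$ be its last row. Conversely, assume \eqref{eq:retract}, and take a square from $i$ to $q:E\to X$ with top $\alpha$ and bottom $\beta$. The lemma, applied to a multiple of $c$, gives $H:B\to PX$ with endpoints $\beta i\rho,\beta$. By \eqref{eq:zero}, $Hi=r\beta i$. So $\tau\circ(\alpha\rho,H)$ is a filler.

\emph{Factorization.} Any $f:Y\to X$ factors through $Y\times_XPX$. The second factor is a pullback of $PX\to X\times X$ followed by $Y\times X\to X$, so it is a fibration. The first satisfies \eqref{eq:retract} with $\rho=\pr_1$ and the bound $3t(w)$. Taking $f=1$ shows that $r$ is anodyne.

\emph{Stability.} Let $i,\rho,c$ satisfy \eqref{eq:retract}, let $q:E\to B$ have transport $\tau$, and let $i':A\times_BE\to E$ be the pullback of $i$. Take $H:B\to PB$ with endpoints $1,i\rho$ and last row $c$, so that $Hi=ri$. Then
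\[
\rho'=(\rho q,\ \tau\circ(1,Hq)):E\to A\times_BE
\]
is a retraction of $i'$. By \eqref{eq:move}, $d(i'\rho'e,e)\le KcM_q\,t(e)$. Also $cM_qM_{i'}=0$, since $qi'$ factors through $i$. So $i'$ satisfies \eqref{eq:retract}.
\end{proof}

\subsection{The obstruction}

Let $\mathbf2=\{0,1\}$ and $\N$ carry their usual metrics and no coordinates. A map $1\to PX$ has length zero, so homotopic global points are equal. Hence every object homotopy equivalent to $\mathbf2$ has exactly two global points.

\begin{proposition}\label{prop:nomodel}
$\Lip$ supports no natural model with identity types, even if the computation rule is omitted.
\end{proposition}

\begin{proof}
Otherwise Proposition \ref{prop:necessary} gives an operation $\ap$ satisfying (U1) and (U3). Define $f_n:\mathbf2\times\mathbf2\to\N$ by $f_n(g,a)=nga$. The matrix of $\ap(f_n):\mathbf2\times P\mathbf2\to P\N$ is a single number $c_n$. All the $f_n$ agree after the substitution $g=0$, so $c_n=c_0$ by (U3). Evaluating at $g=1$ and a path of length one from $0$ to $1$ gives $n\le c_n$. This is absurd for $n>c_0$.
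\end{proof}

This argument uses equations that happen to hold in $\Lip$, and one might hope to avoid them by mapping a freer model into $\Lip$. The next argument uses only the equations of the type theory itself.

\begin{proposition}\label{prop:nocover}
Let $F:\M\to\Lip$ be a homomorphism from a uniform tribe. Then every object $FX$ has at most one global point.
\end{proposition}

\begin{proof}
Choose a path object $Q\to V=X\times X$ in $\M$. The map $q\mapsto(q,r\partial_1q)$ into the object $Q\times_XQ$ of consecutive paths is a pullback of $r$ along a fibration. Lifting it against $Q\to V$ gives a composition of paths $q\cdot\gamma$, with $q\cdot r(\partial_1q)=q$.

Let $\Gamma_n$ be the object of tuples $g=(x,y,\gamma_1,\dots,\gamma_n)$, where the $\gamma_i$ are consecutive paths starting at $y$. It lies over $V$ by $(x,y)$, and it has a section $\delta_n$ in which every $\gamma_i$ is $ry$. Define
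\[
f_n:\Gamma_n\times_VQ\to Q,\qquad f_n(g,q)=(\cdots(q\cdot\gamma_1)\cdots)\cdot\gamma_n .
\]
Then $f_n\circ(\delta_n\times_VQ)=f_0$, so by (U3)
\begin{equation}\label{eq:restrict}
\ap(f_n)\circ(\delta_n\times_VP_VQ)=\ap(f_0).
\end{equation}
We now apply $F$ and omit it from the notation. Up to isomorphism, we may take $Q\to V$ to be a projection and form all pullbacks in the standard way. From here on, $P$ denotes the path objects of Proposition \ref{prop:tribe}.

\emph{The maps $f_n(g,-)$ have a common Lipschitz constant.} Let $S$ be the pullback of $PQ$ to $Q\times_VQ$, with points $(q,q',w)$. The map $r:Q\to S$ satisfies \eqref{eq:retract} with the bound $3t(w)$, so $S$ is a path object for $Q\to V$. Since $F$ preserves path objects, composing $\ap(f_n)$ with fixed comparison maps gives maps
\[
T_n:\Gamma_n\times_VS\to PQ
\]
that satisfy (U1), (U2) and \eqref{eq:restrict}.

By (U2), the last row of $T_n$ times the matrix of $\Gamma_n\times_Vr$ is zero. Every row of that matrix is nonzero, except the one for $w$. As there are no negative entries, the last row of $T_n$ vanishes except for its entry $c_n$ at $w$. The map $\delta_n\times_VS$ copies the coordinate $w$, so \eqref{eq:restrict} gives $c_n=c_0$. Evaluating $T_n$ at $w=(d(q,q'),0)$ yields
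\begin{equation}\label{eq:bound}
d(f_n(g,q),f_n(g,q'))\le c_0\,d(q,q')
\end{equation}
for all $n$ and all $g,q,q'$ over the same point of $V$.

\emph{Composition increases some length.} Suppose that $X$ has global points $x_0\ne x_1$. Choose comparison maps $k:PX\to Q$ and $k':Q\to PX$, and consider
\[
m:Q\times_XPX\to Q,\qquad m(q,y,w)=q\cdot k(\partial_1q,y,w).
\]
We have $m\circ(1,r\partial_1)=1$, and this is also an equation of matrices. Let $j$ be a fibre coordinate of $Q\to V$. As there are no negative entries, row $j$ of $M_m$ has entry $1$ at coordinate $j$ of $q$, some entry $a_j$ at $w$, and zeros elsewhere. Thus
\begin{equation}\label{eq:increase}
t_j(m(q,y,w))=t_j(q)+a_j\,t(w).
\end{equation}
All coordinates vanish at $q_0=rx_0$. If every $a_j$ were zero, all lengths would vanish at the point $m(q_0,x_1,(d(x_0,x_1),0))$. Its image under $k'$ would be a path of length zero from $x_0$ to $x_1$, which is impossible. So we can fix $j$ with $a_j>0$.

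\emph{Repeated composition separates two loops.} In the fibre of $Q$ over $(x_0,x_0)$, put
\[
q=m(q_0,x_0,(1,1)),\qquad q'=m(q_0,x_0,(1,0)),\qquad \theta=m(-,x_0,(1,0)).
\]
Since $a_j>0$, condition (b) gives $u_j(q)\ge1$. By \eqref{eq:increase}, $\theta$ strictly increases $t_j$, so (b) gives $u_j(\theta^nq)\ge n+1$. On the other hand, (c) gives $u(\theta^nq')=0$. Since $u_j$ is Lipschitz, $d(\theta^nq,\theta^nq')$ is unbounded.

But $\theta^n=f_n(g,-)$ for $g=(x_0,x_0,\gamma,\dots,\gamma)$, where $\gamma=k(x_0,x_0,(1,0))$. This contradicts \eqref{eq:bound}.
\end{proof}

\begin{remark}\label{rem:syntax}
The contexts of Martin-L\"of type theory with a unit type, extensional sums and based identity types form a tribe \cite{GG}, which is uniform by Proposition \ref{prop:necessary}. This remains true with any further constants. So every homomorphism from such a theory to $\Lip$ identifies all closed terms of the same type. Even the theory of a single basic type has no such interpretation sending that type to an object equivalent to $\mathbf2$.

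Bocquet \cite{B} proves that every model with weakly stable identity types, with propositional computation rule, is the image of a strict one under a morphism that is surjective on types and terms. Proposition \ref{prop:nocover} refutes the corresponding statement for the judgmental rule, with identity types sent to identity types. We claim nothing about functors that send anodyne maps only to homotopy equivalences.
\end{remark}

\subsection{Uniform replacement}

Now let $\C$ be any small tribe. To map it \emph{into} a uniform one, we need mapping spaces that preserve its structure strictly.

A \emph{set model} is a functor $N:\C\to\Set$ preserving the terminal object and pullbacks of fibrations. Set models form a locally finitely presentable category, in which limits and filtered colimits are pointwise. It contains the functors $h^X=\C(X,-)$, and $X\mapsto h^X$ takes pullbacks of fibrations to pushouts. We say that $\phi:N\to N'$ \emph{lifts} a fibration $E\to X$ if
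\[
N(E)\to N(X)\times_{N'(X)}N'(E)
\]
is surjective.

Call $\gamma\in N(\Gamma)$ \emph{generic} if, for every fibration $E\to\Gamma$, each $e\in N(E)$ over $\gamma$ is in the image of $N(g)$ for some $g:\Gamma'\to E$ such that $\Gamma'\to\Gamma$ is a trivial fibration. By factoring $g$, we can always take it to be a fibration.

\begin{lemma}\label{lem:generic}
Let $\phi:N\to N'$ be a map of set models, let $\gamma\in N(\Gamma)$, and suppose that $\phi\gamma$ is generic.
\begin{enumerate}
\item If $\phi$ lifts all fibrations, then $\gamma$ is generic.
\item If $\gamma$ is generic and $\phi$ lifts all trivial fibrations, then $\phi$ lifts all fibrations.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, given $e$, choose a fibration $g$ for $\phi e$ and use that $\phi$ lifts $g$.

For 2, take a fibration $E\to X$, an element $x\in N(X)$, and $e'\in N'(E)$ over $\phi x$. Apply genericity to $(\gamma,x)\in N(\Gamma\times X)$. This gives a trivial fibration $\Gamma'\to\Gamma$, a map $\Gamma'\to X$, and $\gamma'\in N(\Gamma')$ over both $\gamma$ and $x$. Next apply genericity of $\phi\gamma$ to $(\phi\gamma',e')\in N'(\Gamma'\times_XE)$. This gives a fibration $\Gamma''\to\Gamma'\times_XE$, with $\Gamma''\to\Gamma$ trivial, and a preimage $\gamma''\in N'(\Gamma'')$. The fibration $\Gamma''\to\Gamma'$ is trivial by two-out-of-three. So $\gamma''$ lifts to an element of $N(\Gamma'')$ over $\gamma'$, whose image in $N(E)$ is the required lift.
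\end{proof}

A \emph{simplicial model} is a simplicial object in set models, regarded as a functor $K:\C\to\sSet$. These form a simplicial category, with cotensors computed pointwise.

\begin{lemma}\label{lem:resolution}
There are simplicial models $K_\Gamma$ with vertices $\gamma\in K_\Gamma(\Gamma)$, for $\Gamma\in\C$, such that:
\begin{enumerate}
\item $K_\Gamma$ takes fibrations to Kan fibrations and homotopy equivalences to weak equivalences;
\item $f\mapsto f\gamma$ induces a bijection from homotopy classes of maps $\Gamma\to X$ to $\pi_0K_\Gamma(X)$;
\item evaluation at $\gamma$ is a trivial Kan fibration $\Map(K_\Gamma,K_\Delta)\to K_\Delta(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a simplicial set $S$, let $S\cdot h^X$ be the degreewise copower. Apply the small object argument to the constant simplicial model $h^\Gamma$ and the maps
\begin{equation}\label{eq:generators}
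\partial\Delta^n\cdot h^E\ \amalg_{\partial\Delta^n\cdot h^X}\ \Delta^n\cdot h^X\ \longrightarrow\ \Delta^n\cdot h^E,
\end{equation}
where $E\to X$ is a trivial fibration. We obtain a relative cell complex $h^\Gamma\to K=K_\Gamma$ such that $K$ takes trivial fibrations to trivial Kan fibrations. Let $\gamma$ be the image of $1_\Gamma$. The functor $\Map(-,K_\Delta)$ takes each map \eqref{eq:generators} to a trivial Kan fibration, which proves 3. Also, $K(\partial_0)$ and hence $K(r)$ are weak equivalences for every path object. So $K$ identifies homotopic maps in the homotopy category of $\sSet$, and it takes homotopy equivalences to weak equivalences.

In each degree, $h^\Gamma\to K_n$ is a transfinite composite of pushouts of maps $h^X\to h^E$ with $E\to X$ a trivial fibration. Every stage is a filtered colimit, under $h^\Gamma$, of models $h^{\Gamma'}$ with $\Gamma'\to\Gamma$ a trivial fibration. Indeed, an attaching map factors through some $h^{\Gamma'}$, and the pushout replaces this and the subsequent $\Gamma'$ by $\Gamma'\times_XE$. At limit stages we use that the $h^{\Gamma'}$ are finitely presentable, so that their filtered colimits are closed under filtered colimits. It follows that the degenerate simplex $\gamma\in K_n(\Gamma)$ is generic.

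We show by induction on $n$ that $K$ takes fibrations to maps with fillers for each horn $\Lambda=\Lambda^n_k$. Let $K_\Lambda$ be the set model $X\mapsto\sSet(\Lambda,K(X))$. The inclusion of the vertex $k$ into $\Lambda$ is a composite of pushouts of horns of smaller dimension, so $K_\Lambda\to K_0$ lifts all fibrations. By Lemma \ref{lem:generic}(1), the constant horn at $\gamma$ is generic. The map $K_n\to K_\Lambda$ lifts trivial fibrations, so by Lemma \ref{lem:generic}(2) it lifts all fibrations. This proves 1.

For 2, any vertex of $K(X)$ has the form $g\gamma'$, where $g:\Gamma'\to X$ and $\gamma'$ lies over $\gamma$ along a trivial fibration $\Gamma'\to\Gamma$. Choose a section $s$ of the latter. The fibre of $K(\Gamma')$ over $\gamma$ is contractible, so $g\gamma'$ is in the component of $gs\gamma$. This gives surjectivity. If $f\gamma$ and $f'\gamma$ are in the same component, the Kan fibration $K(PX)\to K(X)^2$ has a vertex over $(f\gamma,f'\gamma)$. Since $\gamma$ is generic and trivial fibrations have sections, the fibration $(f,f')^*PX\to\Gamma$ has a section. So $f$ and $f'$ are homotopic.
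\end{proof}

\begin{proposition}\label{prop:replace}
There is a weak equivalence from $\C$ to a small uniform tribe.
\end{proposition}

\begin{proof}
Let $\K$ be the simplicial category with the objects of $\C$ and with $\K(\Gamma,\Delta)=\Map(K_\Gamma,K_\Delta)$. The category $[\K,\sSet]$ of simplicial functors has projective and injective simplicial model structures \cite[\S A.3.3]{Lu}. Both have the pointwise weak equivalences; the first has the pointwise fibrations, and the second has the monomorphisms as cofibrations.

The injectively fibrant objects form a tribe $\mathcal F$. Its anodyne maps are the monic weak equivalences, and these are stable under pullback along fibrations because that is so pointwise. It is uniform: take $P_VA=V\times_{V^{\Delta^1}}A^{\Delta^1}$, and let $\ap(f)$ be $f^{\Delta^1}$ restricted to the paths that are constant in $\Gamma$.

Define $Y:\C\to[\K,\sSet]$ by $Y(X)(\Gamma)=K_\Gamma(X)$. It preserves the terminal object and pullbacks of fibrations, and it takes fibrations to pointwise fibrations. By Lemma \ref{lem:resolution}(3), $\K(X,-)\to Y(X)$ is a weak equivalence. So the maps $Y(X)\to Y(X')$ in the homotopy category correspond to $\pi_0K_X(X')$. By Lemma \ref{lem:resolution}(2), $Y$ is fully faithful on homotopy categories.

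To pass to injective fibrations, let $H$ be a projective cellular replacement of $\K(-,-)$ in $[\K^{\mathrm{op}}\times\K,\sSet]$, and put
\[
G(Z)(\Gamma)=\Map(H(\Gamma,-),Z).
\]
The left adjoint of $G$ is $H\otimes_\K-$. Since
\[
\big(\K(-,a)\times\K(b,-)\big)\otimes_\K Z=Z(a)\times\K(b,-),
\]
induction over the cells of $H$ shows that this adjoint takes monic weak equivalences to projective trivial cofibrations. So $G$ takes pointwise fibrations to injective ones. Moreover, $H(\Gamma,-)\to\K(\Gamma,-)$ is a weak equivalence of projectively cofibrant functors. So $Z\to G(Z)$ is a weak equivalence whenever $Z$ is pointwise fibrant.

Anodyne maps of $\C$ are split monomorphisms, so $GY$ takes them to monic weak equivalences. Thus $GY:\C\to\mathcal F$ is a homomorphism, and it is fully faithful on homotopy categories. Let $\M$ be the small full subtribe obtained by closing its image under chosen factorizations and pullbacks of fibrations. It is uniform because $\mathcal F$ is.

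It remains to see that every object of $\M$ is equivalent to one in the image. This property is clearly preserved by factorizations. A cospan of such objects is, up to equivalences and homotopy, the image of a cospan in $\C$, one of whose legs we may take to be a fibration. Since $GY$ preserves the resulting homotopy pullback, the property is also preserved by pullbacks of fibrations.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
For a small tribe $\C$, the following are equivalent.
\begin{enumerate}
\item $\C$ supports a natural model with intensional identity types.
\item $\C$ is uniform.
\item $\C$ supports a natural model with a unit type, extensional sums, and based intensional identity types.
\item $\C$ has a fully faithful homomorphism into a small typical category.
\end{enumerate}
The model in 3 can be taken to be \eqref{eq:model}. If $\C$ is itself typical, this model also has extensional products.
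\end{theorem}

\begin{proof}
Proposition \ref{prop:necessary} gives $1\Rightarrow2$. Propositions \ref{prop:sums} and \ref{prop:id} give $2\Rightarrow3$ and the final statements, and $3\Rightarrow1$ is immediate. Proposition \ref{prop:embed} gives $2\Rightarrow4$. A small typical category satisfies 1 by \cite[Theorem 32]{A}, so it is uniform. Uniformity is inherited along fully faithful homomorphisms, which gives $4\Rightarrow2$.
\end{proof}

\begin{theorem}\label{thm:general}
Every small tribe $\C$ has a weak equivalence $\C\to\M$ to a tribe satisfying the conditions of Theorem \ref{thm:main}. The tribe $\Lip$ does not satisfy them, and there is no weak equivalence $\M\to\Lip$ from a tribe that does.
\end{theorem}

\begin{proof}
The first two claims are Propositions \ref{prop:replace} and \ref{prop:nomodel}. The image of a weak equivalence $\M\to\Lip$ would contain an object homotopy equivalent to $\mathbf2$. Such an object has two global points, contrary to Proposition \ref{prop:nocover}.
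\end{proof}

\begin{remark}
For typical categories, the existence of a model is the theorem of \cite{A}, which credits \cite{LW} with priority, and we have used it for that case. The hypotheses under which \cite{LW} and \cite{B} produce strict identity types on a given tribe imply uniformity, by Proposition \ref{prop:necessary}. That every tribe presents the same $\infty$-category as some strict model follows from \cite{KS,NU}. Theorem \ref{thm:general} adds that the comparison can be made by a single homomorphism, and in general in one direction only. In its proof, the use of injectively fibrant simplicial presheaves follows \cite{KS}, the homotopy theory of set models is in the spirit of \cite{H}, and $G$ is a version of the cobar construction used in \cite{S}.
\end{remark}

\noindent Besides the typical categories, Theorem \ref{thm:main} applies for instance to the following.
\begin{enumerate}
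\item Their full subtribes, such as the countable Kan complexes, which lack exponentials.
\item Any small abelian category with enough projectives, with the epimorphisms as fibrations. The anodyne maps are the monomorphisms with projective cokernel. Given $A\to V$ and $X$, choose epimorphisms $\kappa:K\to\ker(A\to V)$ and $L\to X$ from projectives, so that $P_VA=A\oplus K$ and $PX=X\oplus L$. Choose a lift $K\to L$ of each map $K\to X$, and put $\ap(f)(g,a,k)=(f(g,a),\ell k)$, where $\ell$ is the chosen lift of $f\circ(0,\kappa)$. That map is unchanged by substitution, so (U3) holds.
\end{enumerate}

\end{document}
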